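# Viscous surface waves without surface tension: non-decaying data and a critical depth ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** A layer of viscous incompressible fluid lies on a horizontal plane and moves under gravity, without surface tension. Guo and Tice, and later Wang, proved that disturbances which are small in Sobolev norms exist globally and decay. We assume only that the slope and the velocity are small, so that the depth may vary by a large factor and need not settle down at infinity. We prove global well-posedness, decay, and convergence to a porous medium flow whenever that flow brings floating particles together no faster than $t^{-\gamma}$ for some $\gamma<1$. For a two-dimensional fluid this covers every profile whose extreme depths have ratio below a constant $\rho_1\approx7.3$. For two-dimensional profiles with limits at $\pm\infty$ we find the exact threshold: they are stable if and only if the ratio of the two limits is below a constant $\rho_c\approx9.2$.

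## 1. Introduction

### 1.1 Formulation of the equations in Eulerian coordinates

The fluid fills $\Omega(t)=\{(x,y)\in\mathbb R^n\times\mathbb R:0<y<h(x,t)\}$, where $n\ge1$. Units are chosen so that density, viscosity and gravity equal one. The velocity is $u=(v,w)$, with $w$ vertical, and $q$ is the pressure minus its hydrostatic value. Write $D$ for the horizontal gradient, $\mathbb Du=\nabla u+\nabla u^T$, $S=qI-\mathbb Du$ and $N=(-Dh,1)$. The equations are
$$
\begin{cases}\partial_tu+u\cdot\nabla u+\operatorname{div}S=-(Dh,0),\quad \operatorname{div}u=0&\text{in }\Omega(t),\\ SN=0,\quad\partial_th=u\cdot N&\text{on }\{y=h\},\\ u=0&\text{on }\{y=0\}.\end{cases}\tag{1.1}
$$
The initial velocity $u_0$ is always divergence free and zero on the bottom. No further compatibility condition is imposed.

For long waves, lubrication theory [8] predicts that $v\approx-(hy-y^2/2)Dh$ and that the depth follows the porous medium equation
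$$\partial_tg=\tfrac13\operatorname{div}(g^3Dg).\tag{1.2}$$
In this approximation a floating particle has velocity $V_g=-\frac12g^2Dg$.

### 1.2 Previous results

Beale [4] solved (1.1) locally in time. Guo and Tice [7] obtained global decaying solutions for $n=2$ when $u_0$ and $h_0-b$, with $b$ constant, are small in a high Sobolev norm and in a negative one. They also treated periodic data. In their two-tier method, decay at low order compensates for growth of the highest derivatives of $h$. Wang [16] removed the negative norm and included $n=1$. See also Wu [17] and Gui [6].

These global solutions have small amplitude and are periodic or square integrable. Large variations of depth have been treated in other regimes. Yu [18] considers periodic films driven by surface tension alone, and Stevenson and Tice [12] construct traveling bores on an incline.

### 1.3 Geometric form of the equations

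Let $\Omega=\mathbb R^n\times(0,1)$ and $\Sigma=\{z=1\}$. With a standard mollifier $\varrho$, we flatten the domain in the manner of [5] by
$$y=\phi(x,z,t)=z\int\varrho(x')\,h(x-(1-z)x',t)\,dx'.$$
Then $J=\partial_z\phi=h+O(\|Dh\|_{L^\infty})$. Put $f_y=J^{-1}\partial_zf$ and $\nabla_\phi f=(Df-D\phi\,f_y,f_y)$. The bulk equations become
$$\partial_tu+\operatorname{div}_\phi S=G-(Dh,0),\qquad\operatorname{div}_\phi u=0,\qquad G=\partial_t\phi\,u_y-u\cdot\nabla_\phi u,\tag{1.3}$$
with $S=qI-\mathbb D_\phi u$. Conservation of mass reads
$$\partial_th=-\operatorname{div}\int_0^1Jv\,dz.\tag{1.4}$$

### 1.4 Main results

Fix $0<m\le M$. A measurable profile $m\le g_0\le M$ generates a unique solution $g$ of (1.2) with the same bounds, and $g$ is smooth for $t>0$ [15]. We write $g_0\in\mathcal A(m,M,\gamma,L)$ if any two trajectories $X_1,X_2$ of $V_g$ satisfy
$$|X_1(t_2)-X_2(t_2)|\ge L^{-1}(t_1/t_2)^\gamma\,|X_1(t_1)-X_2(t_1)|\qquad(0<t_1\le t_2).\tag{1.5}$$
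This class is invariant under the dilations $g_0\mapsto g_0(\cdot/\ell)$. Below, $\mathcal N_k$ is a uniformly local Sobolev norm of $(Dh,u)$, defined in (1.9).

**Theorem 1.1.** *Let $0\le\gamma<1$ and $k\in\mathbb N$. There is an integer $s$, and for each $L\ge1$ there are $\varepsilon,C>0$, with the following property. If $g_0\in\mathcal A(m,M,\gamma,L)$ and*
$$\|h_0-g_0\|_{L^\infty}+\|Dh_0\|_{C^s}+\|u_0\|_{C^s}\le\varepsilon,\tag{1.6}$$
*then (1.1) has a unique global solution. It satisfies $m/2\le h\le2M$ and $\mathcal N_k(t)\le C(1+t)^{-1/2}$, and $\sup_t\mathcal N_k\to0$ as $\varepsilon\to0$. If $g$ solves (1.2) with datum $h_0$, then for $t\ge1$ and $0\le i\le k$,*
$$|D^ih|\le Ct^{-i/2},\qquad|D^i(h-g)|\le Ct^{-(i+1)/2},\qquad|v+(hy-\tfrac12y^2)Dh|\le Ct^{-5/4}.\tag{1.7}$$

To say which profiles qualify, consider the initial value problem
$$6\gamma\,\Psi\Psi''=-\sigma^3,\qquad\Psi(1)=\tfrac23,\qquad\Psi'(1)=\beta.\tag{1.8}$$
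Let $(\sigma_-,\sigma_+)$ be the maximal interval on which $\Psi(\sigma)>0$. With $\gamma=1$, define $\rho_c=\sigma_+/\sigma_-$ for $\beta=1$, and $\rho_1=\sigma_+/\sigma_-$ for $\beta=5/3$. We prove that $5<\rho_1\le\rho_c<13$. Numerical integration, which the proofs do not use, gives $\rho_1\approx7.3$ and $\rho_c\approx9.2$.

**Theorem 1.2.** *Let $m\le g_0\le M$.*

1. *If $n=1$ and $M/m<\rho_1$, then $g_0\in\mathcal A(m,M,\gamma,(M/m)^{3/2})$ for some $\gamma=\gamma(M/m)<1$.*
2. *For every $n$ there is $\delta_*=\delta_*(n,M/m)>0$ with the following property. If at most $K$ of the Littlewood–Paley blocks $\dot\Delta_jg_0$, $j\in\mathbb Z$, exceed $\delta_*m$ in $L^\infty$, then $g_0\in\mathcal A(m,M,\frac12,L)$ with $L=L(n,M/m,K)$.*

Taking $g_0=h_0$ in the first part, we see that for $n=1$ and $M/m<\rho_1$, small slope and small velocity suffice by themselves. The second part gives the same conclusion in every dimension below a ratio depending only on $n$. The next theorem shows that a restriction of this kind is necessary.

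**Theorem 1.3.** *Let $n=1$. Let $g_0\in C_b^\infty(\mathbb R)$ be positive, with limits $b_\pm>0$ at $\pm\infty$, and put $\rho=\max(b_+/b_-,b_-/b_+)$. Call data $(s,\varepsilon)$-close if (1.6) holds for some dilate of $g_0$.*

1. *If $\rho<\rho_c$, then for every $k$ there are $s,\varepsilon$ such that the conclusions of Theorem 1.1 hold for all $(s,\varepsilon)$-close data.*
2. *If $\rho\ge\rho_c$, there is $k$ with the following property. For all $s,\varepsilon,B>0$ there are smooth $(s,\varepsilon)$-close data, with $u_0=0$, whose solution exists up to a time $T$ at which $\mathcal N_k(T)>B$.*

**Remark 1.4.** The self-similar solution with ratio $\rho_c$ satisfies (1.5) with $\gamma=1$, so the range $\gamma<1$ in Theorem 1.1 is exact. For $1<\rho<\rho_c$ the surface converges to a nonconstant self-similar solution, so the rates $t^{-i/2}$ are optimal. Theorem 1.3 carries over to profiles $g_0(x_1)$ in any dimension.

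**Remark 1.5.** Constant $g_0$ is the small-amplitude regime of [7, 16]. We use more derivatives than those papers, and we do not recover their faster rates for square integrable data or the curved periodic bottoms of [7]. For $n=1$ and $\rho_1\le M/m<\rho_c$, we do not know whether every profile without limits at infinity is stable. Theorem 1.3 does not assert that a singularity forms.

We now describe the ideas of the proofs.

**Damping against compression.** A ripple of large frequency $\xi$ is damped at a rate comparable to $1/|\xi|$ (see [14]). Compression of the surface multiplies its frequency by $t^\gamma$. Damping wins exactly when $\gamma<1$. Amplification of ripples by compression is known in asymptotic studies of inviscid waves [10].

**Three tiers.** We show that an energy with $k$ derivatives grows at most like $t^{2k\gamma'+C_0}$, where $\gamma<\gamma'<1$ and $C_0$ is *independent of $k$*. Damping converts this into growth at a fixed rate for a middle tier. Interpolation with low-order decay then closes the argument, as in [7]. The top estimate uses Alinhac's good unknown [2, 11] and the fast decay of the stress on $\Sigma$. We take this combination from Wang [16]. To capture the constant $\gamma'$ we measure derivatives in a Lyapunov metric, a device from hyperbolic dynamics.

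**Decay without small amplitude.** A Caccioppoli iteration shows that a smooth solution with small slope varies slowly. It therefore solves (1.2) up to a small flux, and De Giorgi–Nash theory supplies the decay.

**Reversing the energy inequality.** The estimate for the highest norm of $h$ is two-sided. When $\gamma\ge1$, a lower bound at one order and an upper bound at a higher order force growth at a fixed lower order.

### 1.5 Definitions and terminology

Let $\Lambda=(1-\Delta_x)^{1/2}$. For a weight $\omega>0$ independent of $z$, put
$$|f|_\sigma=\|\omega f\|_{H^\sigma(\mathbb R^n)},\qquad\|f\|_{\sigma,j}=\|\Lambda^\sigma(\omega f)\|_{H^j(\Omega)}.$$
The superscript $ul$ denotes the supremum over the weights $\langle x-x_0\rangle^{-n}$, $x_0\in\mathbb R^n$. A bar denotes the trace on $\Sigma$. Set
$$
\begin{gathered}\mathcal N_k=|Dh|^{ul}_{k+1/2}+\|u\|^{ul}_{k,1},\qquad[u,q]_k=\|u\|_{k,2}+\|\partial_tu\|_{k,0}+\|q\|_{k,1},\\ \|(u,q)\|_{X^k}=\big\|[u,q]_k\big\|_{L^2_t}+\sup_t\|u\|_{k,1}.\end{gathered}\tag{1.9}
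$$
A solution is *of class $k$* if $h^{\pm1}$, $J^{\pm1}$, $\mathcal N_k$ and $\|(u,q)\|^{ul}_{X^k}$ are bounded on compact time intervals. We fix $k_*=n+5$, and uniqueness is meant in class $k_*$. All constants may depend on $n,m,M$. Standard inequalities are collected in the Appendix.

## 2. Local well-posedness

### 2.1 The linear problem

For given $h$ and for $u$ vanishing at $z=0$, define
$$L_h(u,q)=\Big(\partial_tu+\operatorname{div}_\phi S,\ \operatorname{div}_\phi u,\ \big(\bar SN\cdot(e_i,\partial_ih)\big)_{i\le n},\ |N|^{-2}\bar SN\cdot N\Big).$$
Let ${}^0H^1$ consist of the $H^1$ functions vanishing on $\Sigma$. Put $Y^k=\Lambda^{-k}Y^0$, where
$$Y^0=L^2L^2\times\big(L^2H^1\cap H^1({}^0H^1)^*\big)\times\big(L^2H^{1/2}\cap H^{1/4}L^2\big)\times L^2H^{1/2}.$$
In this subsection $t<T\le2$, and the unknowns and data vanish for $t<0$. Constants are independent of $T$, because data can be reflected across $t=T$.

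**Lemma 2.1.** *For constant $b\in[m/2,2M]$ and $\omega=1$, the map $L_b:X^k\to Y^k$ is an isomorphism, uniformly in $b$.*

*Proof.* This is classical (cf. [1, 4]), and we recall the reduction. Since $\Lambda$ commutes with $L_b$, take $k=0$, with data $(f_1,\dots,f_4)$. Solve $\Delta\psi=f_2$ with $\psi|_{y=b}=0$ and $\partial_y\psi|_{y=0}=0$. Subtracting $\nabla\psi\in L^2H^2\cap H^1L^2$ from $u$ removes $f_2$. It leaves a horizontal velocity $f_5\in L^2H^{3/2}\cap H^{3/4}L^2$ to be matched on the bottom.

The operator $\Gamma=(1+\partial_t-\Delta_x)^{1/2}$ is causal. Let $\psi'$ be the sum of $ye^{-y\Gamma}f_5$ and $-\frac12(b-y)^2e^{-(b-y)\Gamma}f_3$, cut off near $y=0$ and $y=b$ respectively. Subtracting $(\partial_y\psi',-\operatorname{div}\psi')$ removes $f_5$ and $f_3$. Subtracting an extension of the new $f_4$ from $q$ removes $f_4$.

What remains is the evolution generated by the positive self-adjoint Stokes operator. The spectral theorem and the stationary $H^2\times H^1$ estimate solve it uniquely in $X^0$. The stationary estimate follows from Korn's inequality and horizontal difference quotients. ∎

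**Proposition 2.2.** *Let $k\ge j=k_*-1$ and $\mathcal H_k=|Dh|_{k+1/2}+|\partial_th|_k$. There is $\delta=\delta(k)>0$ with the following property. Suppose that $m/2\le h\le2M$, $\sup_t\mathcal H^{ul}_j\le\delta$ and $\sup_t\mathcal H_k^{ul}<\infty$. Then $L_h$ is an isomorphism of the uniformly local spaces, and*
$$\|(u,q)\|^{ul}_{X^k}\lesssim\|L_h(u,q)\|^{ul}_{Y^k}+\sup_t\mathcal H^{ul}_k\,\|(u,q)\|^{ul}_{X^j}.\tag{2.1}$$
*For a weight $\omega(x)\in L^2$ with $|D^i\omega|\le\delta\omega$ for $1\le i\le k+2$, we also have*
$$\|(u,q)\|_{X^k}\lesssim\|L_h(u,q)\|_{Y^k}+\|\mathcal H_k\|_{L^2_t}\,\sup_t[u,q]_j^{ul}.\tag{2.2}$$

*Proof.* Step 1 – Frozen depth. The first component of $L_h-L_b$ consists of terms $c\nabla^2u$, $c\nabla q$ and $c'\nabla u$. The other components consist of terms $c\nabla u$. Here $c$ is a smooth function of $\nabla\phi$ vanishing at $(0,b)$, and $c'$ is $\nabla^2\phi$ times a smooth function of $\nabla\phi$.

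By (A.1), $|h-b|_{k+3/2}$ controls $c$ in $L^\infty_zH^k$, and it controls $\nabla c,c'$ in $L^2_zH^k\cap L_z^\infty H^{k-1}$. Adding $|\partial_th|_k$ controls $\partial_tc$ in $L_z^\infty H^{k-1}$. Write
$$\partial_t(c\nabla u)=\nabla(c\,\partial_tu)-\nabla c\,\partial_tu+\partial_tc\,\nabla u.$$
Since $u$ vanishes on the bottom, the first term is bounded in $\Lambda^{-k}({}^0H^1)^*$ by $\|c\,\partial_tu\|_{k,0}$. The other two are bounded there by their $\|\cdot\|_{k-1,0}$ norms. The boundary terms then follow from $L^2H^1\cap H^1H^{-1}\subset H^{1/2}L^2$ and the trace theorem.

For $(u,q)$ supported over a ball of radius $R$, Moser's inequality in $x$ therefore gives
$$\|(L_h-L_b)(u,q)\|_{Y^k}\lesssim\sum_{(i,i')=(j,k),(k,j)}\Big\||h-b|_{i+3/2}[u,q]_{i'}+|\partial_th|_i\|u\|_{i',1}\Big\|_{L^2_t}.\tag{2.3}$$
The norms here are unweighted, and those of $h$ are taken over a slightly larger ball.

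Step 2 – Patching. Take a partition $\sum\chi_l^2=1$ at scale $R$. Let $b_l$ be the initial value of $h$ at the center of the $l$th patch. The commutator $[L_{b_l},\chi_l]:X^k\to Y^k$ has norm $O(1/R)$, and $|h-b_l|_{j+3/2}\le C(R)\delta$ on the patch. Apply Lemma 2.1 to
$$L_{b_l}\chi_l=\chi_lL_h+[L_{b_l},\chi_l]+\chi_l(L_{b_l}-L_h).$$
Take the supremum over $l$, or the weighted $\ell^2$ sum. Choosing $R$ large and then $\delta$ small yields (2.1), (2.2) and injectivity.

The same bounds show that $Q=I-L_h\sum\chi_lL_{b_l}^{-1}\chi_l$ satisfies $\|Qf\|_{Y^j}\le\frac12\|f\|_{Y^j}$ and
$$\|Qf\|_{Y^k}\le\tfrac12\|f\|_{Y^k}+C\sup_t\mathcal H_k^{ul}\,\|f\|_{Y^j}$$
in the supremum norms over patches. The Neumann series for $(I-Q)^{-1}$ thus converges, which proves surjectivity. ∎

### 2.2 The nonlinear problem

From now on $\frac34m\le h_0\le\frac32M$. When restarting a solution we use the next theorem with $(m/2,2M)$ in place of $(m,M)$.

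**Theorem 2.3.** *Let $k\ge k_*$ and $T\ge2$. There are $\delta,C>0$, depending on $k$ and $T$, such that data with $\mathcal N_{k_*}(0)\le\delta$ and $\mathcal N_k(0)<\infty$ have a unique solution of class $k$ on $[0,T]$. For $k_*\le j\le k$,*
$$\sup_t\mathcal N_j+\|(u,q)\|^{ul}_{X^j}\le C\mathcal N_j(0),\tag{2.4}$$
$$\|(u,q)\|_{X^j}^{ul}\le C\Big(\|u_0\|^{ul}_{j,1}+\sup_t|Dh|_j^{ul}+\mathcal N_{k_*}(0)\mathcal N_j(0)\Big).\tag{2.5}$$
*For each $k_0$ there is $k$ such that $\mathcal N_k(0)\le\delta$ implies $\|(Dh,u,q)\|_{C^{k_0}(\Omega\times[1,T])}\le C\mathcal N_k(0)$.*

*Proof.* Step 1 – Iteration. It suffices to construct the solution on a short interval $[0,\tau]$ and repeat. Given $(h,u)$, solve $L_h(u',q')=(G-(Dh,0),0,0,0)$ with datum $u_0$. To do so, subtract an extension of $u_0$ in $X^k$. Its divergence vanishes at $t=0$, and extension by zero is bounded on $H_t^{1/4}$, so Proposition 2.2 applies.

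Next solve $\partial_th'+\bar v'\cdot Dh'=\bar w'$. While the low norms are bounded, the Kato–Ponce inequality gives, for any fixed weight as in the Appendix,
$$\Big|\frac d{dt}|Dh'|_{j+1/2}\Big|\lesssim|Dh'|_{j+1/2}+|\bar u'|_{j+3/2}.\tag{2.6}$$
Also $|\partial_th|^{ul}_j\lesssim\mathcal N_j$ and $\|G\|_{j,0}^{ul}\lesssim\mathcal N_{k_*}\mathcal N_j$. Hence (2.1) bounds $\|(u',q')\|^{ul}_{X^j}$ by a constant times
$$\|u_0\|^{ul}_{j,1}+\tau^{1/2}\sup_t|Dh|^{ul}_j+\big(\mathcal N_{k_*}(0)+\sup_t\mathcal N_{k_*}\big)\sup_t\mathcal N_j.$$
For small $\tau$ and $\delta$, the iteration started from $(h_0,0)$ therefore preserves (2.4) and (2.5).

Step 2 – Contraction. At order $k_*-1$, estimate (2.3) also holds for the difference of two surfaces, with a constant depending on their norms. The transport equation bounds the difference of two surfaces in $|\cdot|^{ul}_{k_*+1/2}$ by $C\tau^{1/2}$ times the difference of the velocities in $X^{k_*-1}$. The remaining differences are bounded pointwise in time, so they also gain $\tau^{1/2}$. Thus the iteration contracts, and its limit inherits (2.4) and (2.5). The same estimate proves uniqueness, since only the operator belonging to the small solution has to be inverted.

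Step 3 – Smoothing. We show by induction that $\partial_t^i(u,q)$ is bounded in $X^{k-5i}$, uniformly locally, for $t\ge1-1/(i+1)$, as long as $k-5i\ge k_*$. Suppose this is known up to order $i-1$. The kinematic condition bounds $\partial_t^ih$ in $L^\infty_t$, and (1.4) bounds $\partial_t^{i+1}h$ in $L^2_t$, each with a loss of at most two horizontal derivatives.

Apply $\partial_t^i$ to the equations, taking the last derivative as a difference quotient, and multiply by a cutoff in time. Terms with differentiated coefficients are estimated as in (2.3). The terms of $\partial_t^iG$ containing $\partial_t^iu$ have a small coefficient and are absorbed. So (2.1) completes the induction.

Finally, the momentum equation and $\partial_z\operatorname{div}_\phi u=0$ can be solved for $\partial_z^2u$ and $\partial_zq$. Induction on the number of $z$ derivatives and Sobolev embedding give the last assertion. ∎

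## 3. Decay at low order

### 3.1 The porous medium equation

**Lemma 3.1.** *Let $g_1,g_2$, with values in $[m/2,2M]$, be weak solutions of $\partial_tg_i=\operatorname{div}(\frac13g_i^3Dg_i+R_i)$ on $[0,1]$. Suppose $\|R_i(t)\|_{C^{j+3}}\le1$ for $t\ge\frac12$. Then $\|g_i(t)\|_{C^{j+2}}\le C_j$ for $t\ge\frac34$, and with $\omega=\langle x-x_0\rangle^{-n}$,*
$$\|(g_1-g_2)(1)\|_{C^j(B_1(x_0))}\lesssim|(g_1-g_2)(0)|_{-1}+\int_0^1\|R_1-R_2\|_{L^\infty}+\sup_{t\ge1/2}\|R_1-R_2\|_{C^{j+3}}.\tag{3.1}$$

*Proof.* The equation is uniformly parabolic. The first bound follows from the interior De Giorgi–Nash, Schauder and $W^{2,1}_p$ estimates on $[\frac12,1]$; see [9].

For the second we localize the usual $H^{-1}$ contraction [15]. The difference $d=g_1-g_2$ solves $\partial_td=\Delta(\mathsf ad)+\operatorname{div}(R_1-R_2)$, with $\mathsf a$ between two positive constants. Testing with $\omega\Lambda^{-2}(\omega d)$ gives
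$$\frac d{dt}|d|_{-1}^2+c|d|_0^2\le C|d|_0|d|_{-1}+C\|R_1-R_2\|_{L^\infty}|d|_{-1}.$$
This bounds $\omega d$ in $L^2_{t,x}$ by the first two terms of (3.1). Interior estimates for the linear equation satisfied by $d$ finish the proof. ∎

By scaling, every solution of (1.2) with values in $[m,M]$ satisfies $|\partial_t^iD^jg|\le C_{ij}t^{-i-j/2}$.

### 3.2 Slow variation

In this subsection and the next we use the simpler coordinate $y=zh$. Put $W=hv$ and $F=(Dh,W)$. Let $\partial$ denote any derivative in $(x,z,t)$.

**Lemma 3.2.** *Given $j\in\mathbb N$ and $\epsilon>0$, there is $k_0$ such that the following holds for small $\mu$. Suppose that on a time interval of length $\mu^{-2}$ a solution satisfies $m/2\le h\le2M$, $|F|\lesssim\mu$ and $\|F\|_{C^{k_0}}\le1$. Then on the second half of the interval,*
$$|\partial^\beta D^iF|\lesssim\mu^{1+i-\epsilon}\qquad(i,|\beta|\le j).$$

*Proof.* Step 1 – A closed system. Incompressibility and the vertical momentum equation give
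$$w=zDh\cdot v-\int_0^z\operatorname{div}W,\qquad q=\frac{\mathbb Du\,N\cdot N}{|N|^2}\Big|_{y=h}+\int_y^h(\partial_t+u\cdot\nabla-\Delta)w.\tag{3.2}$$
The second formula is written in physical variables. Substitute both into the horizontal momentum equation and the tangential stress condition. Together with $\partial_th+\operatorname{div}\int_0^1W=0$, this is a closed system for $(W,h)$.

Its linearization at depth $b$ acts on $(W,\eta)$ as follows. Put $y=bz$, $v=W/b$, $w=-\int_0^y\operatorname{div}v$ and $q=2\partial_yw|_{y=b}+\int_y^b(\partial_t-\Delta)w$. The three components are
$$f_1=(\partial_t-\Delta)v+Dq+D\eta,\qquad f_2=(\partial_yv+Dw)|_{y=b},\qquad f_3=\partial_t\eta+\operatorname{div}\int_0^1W.$$
The natural energy identity has right side $\int f_1\cdot v+\int_{y=b}f_2\cdot v+\int f_3\eta$. For functions vanishing at early times, Korn's inequality thus gives, in space-time $L^2$ norms,
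$$\|W\|^2\lesssim\|f_1\|^2+\|f_2\|^2+\|f_3\|\|\eta\|.\tag{3.3}$$

For our solution, with $\eta=h-b$, we have $f_3=0$. The functions $f_1,f_2$ are sums of products of at least two factors among $h-b$ and $\partial^{\le4}F$, at least one being of the second kind. The coefficients are smooth in $(z,h,Dh)$. Integrals in $z$ and traces may occur, and a trace costs one more derivative.

Step 2 – Cylinders. Let $0<\delta\le\frac18$ and $r=\mu^{-1+4\delta}$. Fix $(x_1,t_1)$, with $t_1$ in the second half of the interval, and put $b=h(x_1,t_1)$. Let $\|\cdot\|_l$ be the averaged $L^2$ norm on
$$Q_l=B_{lr}(x_1)\times(0,1)\times(t_1-lr^2,t_1).$$
Set $\alpha_i(l)=\sum_{i'\le i}r^{i'}\|D^{i'}F\|_l$. Only boundedly many $i$ and $l$ will be used.

By conservation of mass, smooth averages of $h$ at scale $r$ have time derivative $O(\mu/r)$. Hence $|h-b|\lesssim r\mu=\mu^{4\delta}$ on $Q_l$. If $f$ is a derivative of a component of $F$, interpolation with the $C^{k_0}$ bound gives
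$$\|\partial^\beta f\|\lesssim\mu^{-\delta}\|f\|+\mu^K\tag{3.4}$$
in $\|\cdot\|_l$, in $L^2$ of unit cubes, and in $L^\infty$. Here $K$ and the orders involved can be prescribed by taking $k_0$ large. In particular $|\partial^{\le5}F|\lesssim\mu^{1-\delta}$.

Moser's inequality in $x$ at scale $r$ now yields
$$r^i\|D^i(f_1,f_2)\|_l\lesssim\mu^{3\delta}\alpha_i(l)+\mu.\tag{3.5}$$
Indeed, placing a factor $\partial^\beta F$ in $L^2$ costs $\mu^{4\delta}\mu^{-\delta}\alpha_i$. Placing $h-b$ there costs $\mu^{1-\delta}r(\mu+\alpha_i)$.

Step 3 – Caccioppoli inequality. Let $i\ge1$. Apply (3.3) to $\chi D^i(W,h)$, where $\chi$ is a parabolic cutoff between $Q_l$ and $Q_{l+1}$. Then
$$f_3=\partial_t\chi\,D^ih+D\chi\cdot\int_0^1D^iW.$$
The commutators in $f_1,f_2$ are bounded by $r^{-1}$ times the norms of $D^ih$ and $\partial^{\le5}D^iW$. Therefore
$$r^i\|D^iW\|_l\lesssim\big(\mu^{3\delta}\alpha_i+\alpha_{i-1}+\sqrt{\alpha_i\alpha_{i-1}}\big)(l+1)+\mu.$$
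The definition of $f_1$ expresses $Dh$ through $f_1$ and derivatives of $W$. With (3.4), (3.5) and Young's inequality we obtain
$$\alpha_i(l)\lesssim\mu^{2\delta}\alpha_i(l+1)+\mu^{-4\delta}\big(\alpha_{i-1}(l+1)+\mu\big).$$

Step 4 – Iteration. We know that $\alpha_0\lesssim\mu$ and $\alpha_i\lesssim r^i$. Iterating $O(i/\delta)$ times in $l$, and inducting on $i$, gives $\alpha_i\lesssim\mu^{1-4i\delta}$.

For a fixed large $I$, the $L^2$ norm of $D^IF$ on unit cubes is thus $O(\mu^{I(1-8\delta)-n})$. By (3.4) and Sobolev embedding,
$$|\partial^\beta D^IF|\lesssim\mu^{I(1-8\delta)-n-1},\qquad|\partial^\beta F|\lesssim\mu^{1-\delta}.$$
Interpolating in $x$ between these bounds proves the lemma when $\delta$ is small and $I$ is large. ∎

### 3.3 Boundedness implies decay

**Proposition 3.3.** *Given $j\ge k_*+5$, there are $k_1$ and $A$ with the following property. For every $B\ge1$ and every sufficiently large $T_0$ there is $\varepsilon>0$ such that any solution on $[0,T]$ with $\mathcal N_{k_1}(0)\le\varepsilon$ and $\sup_t\mathcal N_{k_1}\le B$ satisfies $m/2\le h\le2M$. Moreover, for $T_0/2\le t\le T$ and $i,|\beta|\le j$, in physical variables,*
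$$|\partial^\beta D^i(Dh,u,q)|\le At^{-(1+i)/2},\qquad\big|\partial^\beta D^i\big(v+(hy-\tfrac12y^2)Dh\big)\big|\le t^{-5/4-i/2}.\tag{3.6}$$
*For any solution $g$ of (1.2) with $m/2\le g_0\le2M$,*
$$t^{i/2}|D^i(h-g)|\le A\Big(\big|(h_0-g_0)(\sqrt t\,\cdot)\big|^{ul}_{-1}+t^{-1/2}\Big).\tag{3.7}$$

*Proof.* Step 1 – The bootstrap. Put $\mu=t^{-\theta}$ with $\theta=\frac12-\frac1{10(j+6)}$. Assume on $[1,T']$ that $m/2\le h\le2M$ and $|Dh|+|\nabla u|\le\mu$. By Theorem 2.3 this holds strictly up to $T_0$ if $\varepsilon$ is small.

For $t\ge T_0/20$, interpolation with $B$ makes $\mathcal N_{k_1-1}$ small. Restarting Theorem 2.3 at time $t-1$ gives continuity in time of the bootstrap quantities. It also gives the $C^{k_0}$ bound required by Lemma 3.2.

Write $f=O_p$ if $|\partial^\beta D^if|\lesssim\mu^{p+i-\epsilon}$ up to a prescribed order. By increasing $k_1$, this order can be made as large, and $\epsilon$ as small, as we wish. The notion is the same in the coordinates $y$ and $z$. Lemma 3.2 and (3.2) give $F=O_1$ and $\partial_th,w,q=O_2$.

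Step 2 – The lubrication profile. By the horizontal momentum equation and the tangential stress condition, $e=v+h^2(z-z^2/2)Dh$ satisfies
$$\partial_te-h^{-2}\partial_z^2e=O_3,\qquad e|_{z=0}=0,\qquad\partial_ze|_{z=1}=O_3.$$
For fixed $x$ it follows that
$$\frac d{dt}\|e\|_{L^2_z}^2+c\|e\|^2_{L^2_z}\lesssim\mu^{6-2\epsilon},$$
so $\|e\|_{L_z^2}\lesssim\mu^{3-\epsilon}$ for $t\ge T_0/8$. Interpolating with $e=O_1$ at high order gives $e=O_3$.

Consequently $\partial_th=\operatorname{div}(\frac13h^3Dh+R)$ with $R=-h\int_0^1e\,dz$. By the choice of $\theta$,
$$|\partial^\beta D^ie|+|D^iR|\lesssim t^{-4/3-i/2}\qquad(i,|\beta|\le j+3,\ t\ge T_0/4).$$

Step 3 – Closing. We have $\int_{T_0}^{T'}\|\operatorname{div}R\|_{L^\infty}\lesssim T_0^{-5/6}$. The maximum principle therefore improves the bounds on $h$.

Rescale $[0,t]$ parabolically to $[0,1]$. The new flux $\sqrt t\,R$ is $O(t^{-5/6})$ in $C^{j+3}$ on $[\frac12,1]$. For large $T_0$, Lemma 3.1 gives $|D^ih|\le C_jt^{-i/2}$ for $i\le j+2$, with $C_j$ independent of $B$. Since $\partial_th,w,q=O_2$ and $e=O_3$, this implies (3.6). That improves the bootstrap assumption, so $T'=T$.

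Finally $\int_0^T\|R\|_{L^\infty}\le C(T_0)\varepsilon+CT_0^{-1/3}\le1$. After rescaling, this integral is at most $t^{-1/2}$, and (3.1) gives (3.7). ∎

On $\Sigma$, (3.6) bounds $Du$, $w_y=-\operatorname{div}v$ and $v_y$ by $O(1/t)$. Since $\bar q=\mathbb Du\,N\cdot N/|N|^2$, we obtain
$$\|D\bar v\|_{C^{k_*+2}}+\|\bar S\|_{C^1}\le C_0/t.\tag{3.8}$$
Here and below, **$c_0$ and $C_0$ depend only on $n,m,M$.**

## 4. Energy evolution in the geometric form

We return to the coordinates of Section 1.3. Consider a solution of class $k-1$, with $k\ge k_*+2$, to which Proposition 3.3 applies. Let $T_0\le t\le T$.

Regard $D^kh$ as a $k$-tensor. A weight $\omega(x,t)$ and a matrix $a(x,t)$ acting on such tensors are called *admissible* if
$$|\partial_t^iD^j\omega|+|\partial_t^iD^ja|\le C_jt^{-i-j/2}\omega\quad(i\le1),\qquad|a^{-1}|\le C/\omega,\qquad\|\omega\|^2_{L^2}\le Ct^{n/2}.\tag{4.1}$$
In this section $C$ and $\lesssim$ may depend on $k$ and on the constants in (4.1), but not on $T_0$ or $T$. We take $T_0$ large in terms of them.

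### 4.1 The equations for the good unknown

Put $f^{(k)}=D^kf-D^k\phi\,f_y$, and
$$U=au^{(k)},\qquad\zeta=aD^kh,\qquad P=aq^{(k)}+\zeta,\qquad\Pi=aS^{(k)}+\zeta I.$$
These quantities, and the $F^i$ below, already contain the weight, so they are measured in *unweighted* norms. The functions $h,u,q$ are measured with the weight $\omega$.

For a matrix $\mathsf B$, let $\mathsf B^{[k]}$ be the sum of its actions on the $k$ slots of a tensor. With $\mathsf B_{ij}=\partial_i\bar v_j$, define
$$\mathsf M=\big(\partial_ta+\bar v\cdot Da-a\mathsf B^{[k]}\big)a^{-1}.$$
Then $\|\mathsf M\|_{C^{k_*+1}}\le C/t$. Lower-order terms will be measured by
$$\mathcal R=\|u\|_{k-2,2}+\|q\|_{k-2,1}+|Dh|_{k-2}+t^{-1/2}|Dh|_{k-3/2}.$$

**Lemma 4.1.** *We have $U=0$ on the bottom, and*
$$
\begin{aligned}&\partial_tU+\operatorname{div}_\phi\Pi=F^1,\quad\Pi=PI-\mathbb D_\phi U+F^0,\quad\operatorname{div}_\phi U=F^2&&\text{in }\Omega,\\ &\Pi N=\zeta N+S(D\zeta,0)+F^3,\quad\partial_t\zeta+\operatorname{div}(\bar v\zeta)=\mathsf M\zeta+U\cdot N+F^4&&\text{on }\Sigma.\end{aligned}\tag{4.2}
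$$
*Moreover,*
$$\|U\|_{0,0}+\|P\|_{-1,0}+|\zeta|_{-1}+|\partial_t\zeta|_{-3/2}\lesssim\mathcal R,$$
$$\|F^0\|_{0,0}+\|F^1\|_{-1,0}+|F^3|_{-1/2}+|F^4|_{1/2}\lesssim\mathcal R,\qquad\|F^2\|_{1,0}\lesssim\|U\|_{0,1}+t^{-1}|\zeta|_{1/2}+\mathcal R.$$

*Proof.* Moser's inequality, (A.1), (3.6) and the kinematic condition give
$$\|S\|_{k-2,1}+\|u_y\|_{k-1,0}+|\bar u|_{k-1/2}+|\partial_th|_{k-3/2}+t^{1/2}\|G\|_{k-1,0}\lesssim\mathcal R.\tag{4.3}$$
The first line of bounds follows.

Step 1 – Alinhac's identity. Write $[D^k;f,f']=D^k(ff')-fD^kf'-f'D^kf$. Applying $D^k$ to $\partial_zf=Jf_y$ and to the definition of $\nabla_\phi f$, we find
$$(\nabla_\phi f)^{(k)}=\nabla_\phi f^{(k)}+\mathcal Cf.\tag{4.4}$$
The vertical component of $\mathcal Cf$ is $\mathcal C_yf=-J^{-1}[D^k;J,f_y]$. Its horizontal part is $-[D^k;D\phi,f_y]-D\phi\,\mathcal C_yf$.

For $f=u$ or $f=S$, (3.6) gives $\|Df_y\|_{C^1}\lesssim1/t$. So by (A.1) and (A.2),
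$$\|\mathcal Cf\|_{\sigma,0}\lesssim\|f_y\|_{k-1+\sigma,0}+t^{-1}|Dh|_{k-3/2+\sigma}\qquad(\sigma=-1,0,1).\tag{4.5}$$

Step 2 – The bulk terms. Both $F^0$ and $F^2$ consist of components of $a\,\mathcal Cu$ and $Da\,u^{(k)}$. The case $\sigma=0$ of (4.5) bounds $F^0$. Together with (4.4) it also shows that $\|u_y\|_{k,0}\lesssim\|U\|_{0,1}+\mathcal R$. The case $\sigma=1$ then bounds $F^2$.

Up to signs, $F^1$ consists of
$$aD^kG,\quad\partial_ta\,D^ku,\quad\partial_t(aD^k\phi\,u_y),\quad aD^k\phi\,(\operatorname{div}_\phi S)_y,\quad a\,\mathcal CS,\quad Da\,S^{(k)},\quad Da\,D^kh.$$
Each is $O(\mathcal R)$ in $\|\cdot\|_{-1,0}$, by (4.3), (A.1), and (4.5) with $\sigma=-1$.

Step 3 – The boundary terms. Differentiating $SN=0$ gives
$$F^3=-\zeta S_yN-S(Da\,D^kh,0)-a[D^k;S,N].$$
By (A.2), $|F^3|_{-1/2}\lesssim t^{-1/2}(|Dh|_{k-3/2}+|\bar S|_{k-3/2})\lesssim\mathcal R$.

On $\Sigma$ we have $u_y\cdot N=-\operatorname{div}\bar v$. Hence the kinematic condition gives
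$$\partial_tD^kh+\operatorname{div}(\bar vD^kh)=u^{(k)}\cdot N-[D^k;\bar v,Dh].$$
The terms of this commutator with exactly one derivative on $\bar v$ sum to $\mathsf B^{[k]}D^kh$. The others make up $F^4$. Applying (A.2) to $D\bar v$ and $Dh$ bounds $|F^4|_{1/2}$ by $Ct^{-1/2}(|Dh|_{k-3/2}+|\bar v|_{k-1/2})\lesssim\mathcal R$. ∎

### 4.2 Energy inequalities

Set $\mathcal D=\|U\|^2_{0,1}+|\zeta|^2_{-1/2}$ and $\mathcal F=|\zeta|^2_{1/2}$.

**Proposition 4.2.** *There is a functional $\mathcal E$, comparable to $\|U\|_{0,0}^2+|\zeta|_0^2$, such that $|\zeta|_0^2\le\mathcal E+C\mathcal R^2$ and*
$$\frac d{dt}\mathcal E+c_0\mathcal D\le2\langle\mathsf M\zeta,\zeta\rangle+C_0t^{-2}\mathcal F+C\mathcal R^2.\tag{4.6}$$
*Furthermore,*
$$\Big|\frac d{dt}\mathcal F-2\langle\mathsf M\Lambda^{1/2}\zeta,\Lambda^{1/2}\zeta\rangle\Big|\le C_0t^{-1}\mathcal F+\big(C_0\mathcal D^{1/2}+C\mathcal R\big)\mathcal F^{1/2}.\tag{4.7}$$

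*Proof.* Since the solution is of class $k-1$, we may test (4.2) with any $Z\in H^1$ vanishing on the bottom. By (3.8) and Lemma 4.1,
$$\Big|\int_\Omega J\big(\partial_tU\cdot Z+\tfrac12\mathbb D_\phi U:\mathbb D_\phi Z-P\operatorname{div}_\phi Z\big)+\int_\Sigma\zeta\,Z\cdot N\Big|\le\big(C_0t^{-1}\mathcal F^{1/2}+C\mathcal R\big)\|Z\|_{0,1}.\tag{4.8}$$
Tensor components are summed in $\ell^2$, so their number does not affect $C_0$.

Step 1 – The natural energy. Take $Z=U$ and use the equation for $\zeta$. The pressure term is at most $C\|P\|_{-1,0}\|F^2\|_{1,0}$. The term containing $\partial_tJ$ is $O(\mathcal R^2)$. The transport term is at most $C_0t^{-1}|\zeta|_{-1/2}\mathcal F^{1/2}$, and $|\langle F^4,\zeta\rangle|\le C\mathcal R|\zeta|_{-1/2}$. Korn's inequality gives
$$\frac d{dt}\Big(\int J|U|^2+|\zeta|_0^2\Big)+c_0\|U\|^2_{0,1}\le2\langle\mathsf M\zeta,\zeta\rangle+\big(C_0t^{-1}\mathcal F^{1/2}+C\mathcal R\big)\mathcal D^{1/2}+t^{-2}\mathcal F+C\mathcal R^2.$$

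Step 2 – Dissipation of the surface. Let $\Xi=\Lambda^{-2}e^{(z-1)\Lambda}\zeta$, so that $\Delta_{x,z}\Xi=\Xi$. Put
$$Z=z\big(J^{-1}D\Xi,\ \partial_z\Xi+J^{-1}D\phi\cdot D\Xi\big).$$
Then $Z\cdot N=\Lambda^{-1}\zeta$ on $\Sigma$ and $J\operatorname{div}_\phi Z=\partial_z\Xi+z\Xi$. By Plancherel's theorem and Lemma 4.1,
$$\|Z\|_{0,1}+\|J\operatorname{div}_\phi Z\|_{1,0}\le C_0|\zeta|_{-1/2},\qquad\|Z\|_{0,0}\le C_0|\zeta|_{-3/2},\qquad\|\partial_t(JZ)\|_{0,0}\lesssim\mathcal R.$$
So (4.8) yields
$$\frac d{dt}\int JU\cdot Z+\tfrac12|\zeta|^2_{-1/2}\le C_0\|U\|^2_{0,1}+C_0t^{-2}\mathcal F+C\mathcal R^2.$$
Define $\mathcal E=\int J|U|^2+|\zeta|_0^2+c_1\int JU\cdot Z$, with $c_1=c_1(n,m,M)$ small. The last term is $O(\mathcal R^2)$. Adding the two inequalities and using Young's inequality proves (4.6).

Step 3 – Transport. Apply $\Lambda^{1/2}$ to the equation for $\zeta$ and pair with $\Lambda^{1/2}\zeta$, after a mollification in $x$. By (A.3) and (3.8), the transport term contributes at most $C_0\mathcal F/t$. Also $|[\Lambda^{1/2},\mathsf M]\zeta|_0\lesssim t^{-1}|\zeta|_{-1/2}\lesssim\mathcal R$. The trace theorem and the bound on $F^4$ give (4.7). ∎

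Put $\mathcal W=\mathcal E+\mathcal F/t$. Suppose that $\mathsf M\le K(t)/t$ as a quadratic form, with $0\le K\le C$. Then (4.6) and (4.7) give
$$\frac d{dt}\mathcal W+\frac{c_0}2\mathcal D\le\frac{2K+C_0}t\mathcal W+C\mathcal R^2.\tag{4.9}$$

### 4.3 Comparison estimate

**Lemma 4.3.** *Let $\eta>0$ and let $T_0$ be large in terms of $\eta$. If $\vartheta>0$, $\vartheta(T_0)=1$ and $|\vartheta'|\le\vartheta$, then*
$$\int_{T_0}^t\vartheta\mathcal R^2\le\eta\int_{T_0}^t\vartheta\mathcal D+C_\eta\int_{T_0}^t\vartheta(\tau)\tau^{n/2}d\tau+C\int_{T_0-2}^{T_0}\mathcal R^2.$$

*Proof.* Let $\chi$ be a cutoff in time, zero near $t-2$ and one on $[t-1,t]$. Then
$$L_h(\chi u,\chi q)=\big(\chi'u+\chi G-\chi(Dh,0),0,0,0\big).$$
Apply (2.2) at order $k-2$ with the weight $\omega(\cdot,t)$. By (3.6) and (4.3),
$$\int_{t-1}^t\mathcal R^2\lesssim\int_{t-2}^t\Big(\|u\|^2_{k-2,0}+|Dh|_{k-2}^2+t^{-1}|Dh|^2_{k-3/2}+t^{-1}\mathcal R^2\Big).$$
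The integrand on the right is always $O(\mathcal R^2)$. For times beyond $T_0$, the definitions and (3.6) give
$$\|u\|^2_{k,0}+|Dh|^2_{k-3/2}\lesssim\mathcal D+t^{n/2},\qquad\|u\|^2_{0,0}+|Dh|_0^2\lesssim t^{n/2}.$$
By interpolation, for any $\eta'>0$ the integrand is then at most $(\eta'+C/T_0)\mathcal D+C_{\eta'}t^{n/2}+\mathcal R^2/T_0$. Multiply by $\vartheta$, sum over $t,t-1,\dots$, and absorb the last term. ∎

Integrate (4.9) with its integrating factor and use Lemma 4.3. Taking $C_0\ge n+2$, we obtain
$$\mathcal W(t)\le C\big(\mathcal I+T_0^{n/2+1}\big)\exp\int_{T_0}^t\frac{2K+C_0}\tau\,d\tau,\qquad\mathcal I=\mathcal W(T_0)+\int_{T_0-2}^{T_0}\mathcal R^2.\tag{4.10}$$
By (2.4), $\mathcal I\le C(T_0)\mathcal N_{k-1}(0)^2$. We add a subscript $k$ to these functionals when the order matters.

## 5. Global well-posedness and decay: proof of Theorem 1.1

Step 1 – The metric. Let $g$ solve (1.2) with datum $g_0$, and put $(\mathsf B_g)_{ij}=\partial_i(V_g)_j$. Let $\gamma'=(1+\gamma)/2$, and choose $\kappa>1$ with $L\kappa^\gamma\le\kappa^{\gamma'}$.

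Along the trajectory of $V_g$ through $(x,t)$, solve $\dot\xi=-\mathsf B_g\xi$ with $\xi(t)=\xi$. This equation transports covectors, so (1.5) gives $|\xi(\kappa t)|\le\kappa^{\gamma'}|\xi|$. Define a positive symmetric matrix $E$ by
$$|E(x,t)\xi|^2=t^{2\gamma'}\int_t^{\kappa t}|\xi(\tau)|^2\tau^{-2\gamma'-1}d\tau.$$
The bounds on $g$ imply $|E^{-1}|\le C$ and $|\partial_t^iD^jE|\le C_{ij}t^{-i-j/2}$. Along the trajectory,
$$\frac d{dt}|E\xi|^2=\frac{2\gamma'}t|E\xi|^2+\frac1t\big(\kappa^{-2\gamma'}|\xi(\kappa t)|^2-|\xi|^2\big)\le\frac{2\gamma'}t|E\xi|^2.$$
Thus, as a quadratic form,
$$(\partial_tE+V_g\cdot DE-E\mathsf B_g)E^{-1}\le\gamma'/t.\tag{5.1}$$

Step 2 – Parameters. Take $k_1$ from Proposition 3.3 with $j=\max(k+1,k_*+5)$. Let $k_2=2(n+6)k_1+1$. Since $\gamma'<1$, we can choose $k_3$ with
$$2(k_3-k_2)\ge2k_3\gamma'+C_0,\tag{5.2}$$
where $C_0$ is the constant in (5.3) below. Set $s=k_3+1$. Choose $T_0$ large and then $\varepsilon$ small.

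Theorem 2.3 provides a solution of class $k_3-1$ beyond $T_0$, with $\mathcal I_{k_2},\mathcal I_{k_3}\le1$ for the weights used below. Assume that $\mathcal N_{k_1}\le1$ on $[0,T]$, so that Proposition 3.3 applies. Fix $x_0$ and let $\omega=(1+|x-x_0|^2/t)^{-n/2}$. The constants in Steps 3–5 are independent of $x_0$, $T_0$ and $T$.

Step 3 – The top tier. At order $k_3$ take $a=\omega E^{\otimes k_3}$. With a dot for $\partial_t+\bar v\cdot D$,
$$\mathsf M=\dot\omega/\omega+\big((\dot E-E\mathsf B)E^{-1}\big)^{[k_3]}.$$
By (3.6) and (3.7),
$$t^{1/2}|\bar v-V_g|+t|D(\bar v-V_g)|\lesssim\varepsilon+T_0^{-1/2}.$$
Hence (5.1) gives $\mathsf M\le(k_3\gamma'+C_0)/t$. Now (4.10) yields
$$|Dh|^2_{k_3-1/2}\lesssim t\mathcal W_{k_3}+t^{n/2}\lesssim t^{2k_3\gamma'+C_0}.\tag{5.3}$$

Step 4 – The middle tier. At order $k_2$ take $a=\omega I$, and put $i=k_3-k_2$. Comparing Fourier symbols, for every $\eta>0$,
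$$t^{-1}|\zeta|_0^2+t^{-2}|\zeta|^2_{1/2}\le\eta|\zeta|^2_{-1/2}+C_\eta t^{-2i-2}|\zeta|^2_{i+1/2}.$$
The last term is bounded, by (5.2) and (5.3). The term $C\mathcal W/t$ in (4.9) can therefore be absorbed:
$$\frac d{dt}\mathcal W_{k_2}+\frac{c_0}4\mathcal D_{k_2}\le C+C\mathcal R_{k_2}^2.$$
Lemma 4.3 with $\vartheta=1$ gives $\mathcal W_{k_2}\lesssim t^{n/2+1}$. Since $x_0$ is arbitrary,
$$|Dh|^{ul}_{k_2-1/2}+\|u\|^{ul}_{k_2,0}\lesssim t^{n/4+1}.$$

Step 5 – Closing. Interpolate this bound with $|Dh|+|u|\lesssim t^{-1/2}$. By the choice of $k_2$,
$$|Dh|^{ul}_{2k_1}+\|u\|^{ul}_{2k_1,0}\lesssim t^{-1/4}.$$
Also $\|u\|^2_{k_1,1}\lesssim\|u\|_{2k_1,0}\|u\|_{0,2}$. Thus $\mathcal N_{k_1}\le Ct^{-1/4}$ on $[T_0,T]$. For large $T_0$, Theorem 2.3 extends the solution to $[0,T+2]$ in class $k_3-1$, still with $\mathcal N_{k_1}\le1$. So the solution is global.

For $t\ge T_0$, the stated estimates are (3.6), and (3.7) with $g_0=h_0$. For $t\le T_0$ they follow from Theorem 2.3 and Lemma 3.1. Finally, (2.4) on long fixed intervals, together with the decay, shows that $\sup_t\mathcal N_k\to0$ as $\varepsilon\to0$. ∎

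## 6. Compression by the porous medium flow

The scaling $g\mapsto c\,g(x,c^3t)$ preserves (1.2) and (1.5). We use it to normalize depths.

### 6.1 Proof of Theorem 1.2

*Part 1.* We compare gradients with a self-similar solution, in the spirit of [3]. By scaling and continuous dependence, $[m,M]\subset(\sigma_-,\sigma_+)$ for the solution of (1.8) with $\beta=5/3$ and some $\gamma<1$. The concave function $\Psi$ is tangent at $\sigma=1$ to the convex function $\frac23\sigma^{5/2}$. Hence $\Psi\le\frac23\sigma^{5/2}$.

Let $\Phi=\sqrt\gamma\,\Psi$, so that $6\Phi\Phi''=-\sigma^3$. First let $g_0\in C_b^\infty$, and put
$$Y=2\sqrt t\,\Phi'(g),\qquad p=Y_x=-\frac{\sqrt t\,g^3g_x}{3\Phi(g)}.$$
Equation (1.2) becomes $Y_t=\frac13g^3p_x+\frac Y{2t}(1-p^2)$. Therefore
$$p_t=\big(\tfrac13g^3p_x\big)_x-\frac Ytpp_x+\frac{p(1-p^2)}{2t}.$$
Since $p\to0$ uniformly as $t\to0$, the maximum principle gives $|p|\le1$. Thus
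$$\tfrac14gg_x^2\le\frac{9\gamma\Psi(g)^2}{4tg^5}\le\frac\gamma t.$$
For general $g_0$, start at a time $t_0>0$ and let $t_0\to0$.

Let $X$ be the flow of $V_g$. From $g_t=-\frac23(gV_g)_x$ we compute
$$\frac d{dt}\log\big(X_x\,g(X,t)^{3/2}\big)=\frac{V_gg_x}{2g}=-\tfrac14gg_x^2\ge-\frac\gamma t.$$
Integration gives (1.5) with $L=(M/m)^{3/2}$.

*Part 2.* Normalize $m=1$. We claim that there is an integer $I$ with the following property. If $\|\dot\Delta_jg_0\|_{L^\infty}\le1/I$ for $|j|\le I$, then $t\|DV_g\|_{L^\infty}\le\frac12$ for $1\le t\le4$.

Otherwise, translate a sequence of counterexamples so that the bound fails at $x=0$, and pass to a weak-$*$ limit. The limit is bounded and has spectrum in $\{0\}$, so it is constant. Weak-$*$ convergence implies convergence in $|\cdot|_{-1}$, and this contradicts Lemma 3.1.

Take $\delta_*=1/I$. By dilation, $t\|DV_g\|_{L^\infty}\le\frac12$ on all but $(2I+1)K$ of the intervals $[4^i,4^{i+1}]$. On the remaining ones $t\|DV_g\|_{L^\infty}\le C$. Gronwall's inequality gives (1.5). ∎

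### 6.2 Self-similar solutions

Let $b_->b_+>0$. By uniqueness, the solution of (1.2) with step datum $b_\pm$ is $\Theta(\xi)$, where $\xi=x/\sqrt t$. Its surface velocity is $t^{-1/2}V(\xi)$, with $V=-\frac12\Theta^2\Theta'$.

**Lemma 6.1.** *There are $\gamma>0$ and a smooth function $\mathsf e\asymp\langle\xi\rangle^{-2\gamma}$ such that*
$$(V-\xi/2)\,\mathsf e'/\mathsf e-V'=\gamma,\tag{6.1}$$
*and $\langle\xi\rangle\mathsf e'/\mathsf e$ is bounded together with all its derivatives. The step satisfies (1.5) with exponent $\gamma$. Moreover, $\gamma<1$ if and only if $b_-/b_+<\rho_c$.*

*Proof.* The flux $Q=-\frac13\Theta^3\Theta'=\frac23\Theta V$ satisfies
$$Q'=\frac\xi2\Theta'=-\frac{3\xi}{2\Theta^3}Q.$$
So $Q$ and $V$ are positive and have Gaussian decay, and $V'=-2V(\frac34\xi-V)/\Theta^3$. At any zero of $V-\xi/2$ we have $V'=-V^2/\Theta^3<0$. Hence there is exactly one zero $\xi_*$, and it is simple.

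Put $\gamma=-V'(\xi_*)$. Then $\mathsf e'/\mathsf e=(V'+\gamma)/(V-\xi/2)$ is smooth. At infinity it equals $-2\gamma/\xi$ up to a rapidly decreasing error. This defines $\mathsf e$ with the stated properties.

A trajectory satisfies $t\dot\xi=V-\xi/2$, so it moves monotonically toward $\xi_*$. By (6.1), the derivative of the flow from $t_1$ to $t_2$ equals
$$(t_1/t_2)^\gamma\,\frac{\mathsf e(\xi(t_2))}{\mathsf e(\xi(t_1))}\ge L^{-1}(t_1/t_2)^\gamma.$$
This is (1.5).

Normalize $\Theta(\xi_*)=1$, and write $Q=\Phi(\Theta)$ (Crocco's variables). Then $\Phi'=\xi/2$ and $6\Phi\Phi''=-\sigma^3$, with $\Phi(1)=\frac23\sqrt\gamma$ and $\Phi'(1)=\sqrt\gamma$. So $\Psi=\Phi/\sqrt\gamma$ solves (1.8) with $\beta=1$, and $b_-/b_+=\sigma_+/\sigma_-$.

It remains to show that this ratio increases strictly with $\gamma$. If $\gamma_2>\gamma_1$, the difference $\Psi_2-\Psi_1$ vanishes at $1$ together with its derivative. It is strictly convex wherever $\Psi_2\ge\Psi_1>0$. Hence $\Psi_2$ is still positive at both zeros of $\Psi_1$. ∎

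## 7. The critical depth ratio: proof of Theorem 1.3

Let $m=\inf g_0$ and $M=\sup g_0$. By reflection we may assume $b_-\ge b_+$. Let $\gamma$ be given by Lemma 6.1, with $\gamma=0$ if $b_-=b_+$.

### 7.1 Stability

Suppose $\rho<\rho_c$, so that $\gamma<1$. Choose $\gamma'\in(\gamma,1)$ and $\kappa>1$ with $2L\kappa^\gamma\le\kappa^{\gamma'}$, where $L$ is the constant for the step.

As $t\to\infty$, $g_0(\sqrt t\,\cdot)$ tends to the step in $|\cdot|^{ul}_{-1}$. By Lemma 3.1, the rescaled solutions converge in $C^3(\mathbb R)$, uniformly for times in $[1,\kappa]$. So for large $t$, the flow of $V_g$ from $\kappa t$ back to $t$ has Lipschitz constant at most $\kappa^{\gamma'}$.

Compose these intervals. On the initial interval and the final fragment use $|DV_g|\le C/(1+t)$, which holds because $g_0\in C_b^\infty$. This gives $g_0\in\mathcal A(m,M,\gamma',L')$. Theorem 1.1 and dilation invariance prove the first part.

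### 7.2 Instability

Suppose $\rho\ge\rho_c$, so that $\gamma\ge1$.

Step 1 – The data. Take $k_1$ from Proposition 3.3 with $j=k_*+5$. Fix an integer $k_2\ge\max(k_1,2C_0+1)$, where $C_0\ge2$ is large enough for (7.2) and (7.3) below. We prove the theorem with the norm $\mathcal N_{k_2}$.

Let $s,\varepsilon,B$ be given. We may assume that $s>k_2$ is an integer and that $B\ge1$. Put $\sigma=s+2$, fix an integer $k\ge C_0(\sigma+1)$, and let $k'=2k-k_2$. Choose $T_0$ large in terms of $k$ and $B$, and then decrease $\varepsilon$ in terms of $T_0$. With a fixed nonzero $\chi\in C_c^\infty$, take
$$u_0=0,\qquad h_0=g_0(x/\ell)+\lambda^{-\sigma}\chi(x)\cos\lambda x.$$
Fix $\ell$ so large that these data are $(s,\varepsilon)$-close for all large $\lambda$.

Suppose, for a contradiction, that for all large $\lambda$ we have $\mathcal N_{k_2}\le B$ as long as the solution exists. By Proposition 3.3 and Theorem 2.3, the solutions are then global and of class $k'-1$. All constants below are independent of $\lambda$. Write $\Gamma_i=\lambda^{2i+1-2\sigma}$. Then $\mathcal N_{i-1}(0)^2\lesssim\Gamma_i$ for $\sigma\le i\le k'$.

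Step 2 – The upper bound. At the orders $i=k,k'$ take $a=\omega=\mathsf e(x/\sqrt t)^i$. This is admissible by Lemma 6.1, and
$$\mathsf M=i\big((\partial_t+\bar vD)\log\mathsf e-D\bar v\big).$$
Compare $h$ with $\Theta$ by (3.7), and use (3.6) and (6.1). We find $T_1\ge T_0$, independent of $\lambda$, such that
$$|t\mathsf M-i\gamma|\le1\quad(t\ge T_1),\qquad|t\mathsf M|\le C\quad(t\ge T_0).\tag{7.1}$$
Hence (4.10) gives $\mathcal F_{k'}\lesssim\Gamma_{k'}t^{2k'\gamma+C_0}$.

Now $k$ is the midpoint of $k_2$ and $k'$. Interpolate on unit intervals, where $\mathsf e(x/\sqrt t)$ is comparable to a constant, and sum by Cauchy–Schwarz:
$$\mathcal F_k\lesssim\|\mathsf e^{k_2}Dh\|_{H^{k_2-1/2}}\,\|\mathsf e^{k'}Dh\|_{H^{k'-1/2}}.$$
The first factor is $O(Bt^{1/4})$. Since $\Gamma_{k'}^{1/2}\le\lambda^\sigma\Gamma_k$, we obtain
$$\mathcal F_k\lesssim\lambda^\sigma\Gamma_k\,t^{(2k-k_2)\gamma+C_0}.\tag{7.2}$$

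Step 3 – The state at time $T_0$. From now on we work at order $k$. In this step the constants depend on $T_0$, but not on $\varepsilon$ or $\ell$. On $[0,T_0]$, (2.4) and interpolation give $(|Dh|^{ul}_{k-1})^2\lesssim\Gamma_k/\lambda$. Then (2.5) gives
$$\big(\|(u,q)\|_{X^{k-1}}^{ul}\big)^2\lesssim(\varepsilon^2+\lambda^{-1})\Gamma_k.$$
The same bound therefore holds for $\mathcal E(T_0)$ and for $\int_{T_0-2}^{T_0}\mathcal R^2$.

On the other hand, $|Dh_0|^2_{k-1/2}\gtrsim\Gamma_k$ with the weight $\omega(\cdot,T_0)$. Using (2.6) backward in time, we get $\mathcal F(T_0)\gtrsim\Gamma_k$ for small $\varepsilon$ and large $\lambda$. So $\mathcal V=\mathcal F/t-\mathcal E$ satisfies
$$\mathcal V(T_0)-C\int_{T_0-2}^{T_0}\mathcal R^2\ge c\,\Gamma_k,$$
where $C$ is the constant that Lemma 4.3 produces in the next step.

Step 4 – The lower bound. By (7.1), $K(t)\le t\mathsf M\le C$, where $K=-C$ before $T_1$ and $K=k\gamma-1$ afterwards. The lower half of (4.7), together with (4.6), gives
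$$\frac d{dt}\mathcal V\ge\frac{2K-C_0}t\,\frac{\mathcal F}t-\frac Ct\mathcal E+\frac{c_0}2\mathcal D-C\mathcal R^2.$$
Interpolating $|Dh|_{k-1}$ between $|Dh|_0$ and $|Dh|_{k-1/2}$ shows that, for every $\eta>0$,
$$\mathcal E\le\eta\mathcal F/t+C_\eta t^{2k}+C\mathcal R^2.$$
Increase $C_0$ by one. The spare term $\mathcal F/t^2$ absorbs all multiples of $\mathcal E/t$, whatever the sign of $2K-C_0$. Therefore
$$\frac d{dt}\mathcal V\ge\frac{2K-C_0}t\mathcal V+\frac{c_0}2\mathcal D-C\mathcal R^2-Ct^{2k-1}.$$
Multiply by the integrating factor $\vartheta$, integrate, and apply Lemma 4.3. Since $\gamma\ge1$, we have $\int_{T_0}^t\vartheta(\tau)\tau^{2k-1}d\tau\lesssim t^{C_0+2}$. After renaming $C_0$, we conclude that
$$\mathcal F_k\ge t\mathcal V\gtrsim\Gamma_k\,t^{2k\gamma-C_0}\qquad\text{whenever }t^{C_0}\le c\,\Gamma_k.\tag{7.3}$$

Step 5 – Contradiction. Take $t=\lambda^{\sigma+1}$. Then $t^{C_0}\le\lambda^k=o(\Gamma_k)$, so (7.3) applies. Comparing it with (7.2) gives
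$$\lambda^{\sigma+1}=t\le t^{k_2\gamma-2C_0}\lesssim\lambda^\sigma.$$
This is false for large $\lambda$. ∎

### 7.3 Bounds for the constants

Theorems 1.1–1.3, applied to a monotone profile with ratio $\rho_c$, show that $\rho_1\le\rho_c$. Now let $\gamma=1$ in (1.8).

For $\beta=1$, concavity gives $\Psi\le\sigma-\frac13$. So $\sigma_-\ge\frac13$ and $\Psi''\le-\sigma^2/6$. Hence
$$\Psi\le\sigma-\tfrac13-\tfrac1{72}(\sigma^4-4\sigma+3),$$
which is negative at $\sigma=4.2$. Thus $\rho_c<13$.

Let $\beta=\frac53$. To the right of $1$, as long as $\Psi\ge\frac23\sigma$, we have
$$\Psi\ge\tfrac53\sigma-1-\tfrac1{48}(\sigma^4-4\sigma+3).$$
This improves the assumption up to $\sigma=3.3$. To the left of $1$, as long as $\Psi\ge\sigma-\frac35$, we have
$$\Psi\ge\tfrac53\sigma-1-\tfrac1{24}(1-\sigma^4).$$
This improves the assumption down to $\sigma=0.66$. Thus $\rho_1>5$.

## Appendix. Analytic tools

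The weighted estimates below hold whenever $|D^j\omega|\le C_j\omega$. They follow from the unweighted ones by localization to unit cubes. See [13] for the product and commutator inequalities.

**The extension.** The convolution defining $\phi=\phi[h]$ has symbol $\hat\varrho((1-z)\xi)$. It is bounded on each $C^i$, and Plancherel's theorem gives
$$\|\phi[f]\|_{\sigma,i}\lesssim|f|_{\sigma+i-1/2},\qquad\sup_z|\nabla^i\phi[f]|_\sigma\lesssim|f|_{\sigma+i},\qquad\|\nabla^2\phi[f]\|_{\sigma,0}\lesssim|Df|_{\sigma+1/2}.\tag{A.1}$$

**Products.** If $\beta,\beta'\ne0$, $|\beta|+|\beta'|=k\ge4$ and $|\sigma|\le1$, then
$$|D^\beta f\,D^{\beta'}f'|_\sigma\lesssim\|Df\|_{C^1}|Df'|_{k-2+\sigma}+\|Df'\|_{C^1}|Df|_{k-2+\sigma}.\tag{A.2}$$
For $\sigma\ge0$ this is Moser's inequality. For $\sigma<0$, a factor carrying only one derivative is a multiplier on $H^\sigma$. If both factors carry at least two derivatives, apply the $L^2$ inequality to $D^2f$ and $D^2f'$.

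**Commutator.** We have
$$\|[\Lambda^{1/2},f]\zeta\|_{L^2}\le C(n)\|Df\|_{C^{k_*}}\|\zeta\|_{H^{-1/2}}.\tag{A.3}$$

**Korn's inequality.** Suppose $m/2\le h\le2M$, $Dh$ is small, and $U=0$ on the bottom. Then $\|U\|^2_{H^1}\le C_0\int J|\mathbb D_\phi U|^2$. Over each unit cube this is a small perturbation of Korn's inequality on a box, and the local inequalities can be summed.

## References

1. H. Abels, The initial-value problem for the Navier–Stokes equations with a free surface in $L^q$-Sobolev spaces, *Adv. Differential Equations* 10 (2005).
2. S. Alinhac, Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels, *Comm. Partial Differential Equations* 14 (1989).
3. B. Andrews, J. Clutterbuck, Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable, *J. Differential Equations* 246 (2009).
4. J. T. Beale, The initial value problem for the Navier–Stokes equations with a free surface, *Comm. Pure Appl. Math.* 34 (1981).
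5. J. T. Beale, Large-time regularity of viscous surface waves, *Arch. Rational Mech. Anal.* 84 (1984).
6. G. Gui, Lagrangian approach to global well-posedness of the viscous surface wave equations without surface tension, arXiv:1911.06506.
7. Y. Guo, I. Tice, Decay of viscous surface waves without surface tension, arXiv:1011.5179.
8. H. E. Huppert, The propagation of two-dimensional and axisymmetric viscous gravity currents over a rigid horizontal surface, *J. Fluid Mech.* 121 (1982).
9. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, AMS, 1968.
10. A. A. Mailybaev, A. Nachbin, Explosive ripple instability due to incipient wave breaking, arXiv:1707.07516.
11. N. Masmoudi, F. Rousset, Uniform regularity and vanishing viscosity limit for the free surface Navier–Stokes equations, *Arch. Ration. Mech. Anal.* 223 (2017).
12. N. Stevenson, I. Tice, Gravity driven traveling bore wave solutions to the free boundary incompressible Navier–Stokes equations, arXiv:2505.24562.
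13. M. E. Taylor, *Pseudodifferential Operators and Nonlinear PDE*, Birkhäuser, 1991.
14. I. Tice, S. Zbarsky, Decay of solutions to the linearized free surface Navier–Stokes equations with fractional boundary operators, arXiv:1806.04056.
15. J. L. Vázquez, *The Porous Medium Equation*, Oxford University Press, 2007.
16. Y. Wang, Anisotropic decay and global well-posedness of viscous surface waves without surface tension, arXiv:1911.03812.
17. L. Wu, Wellposedness and decaying property of viscous surface wave, arXiv:1212.1898.
18. H. Yu, Global existence and the long-wave limit for Navier–Stokes films with order-one thickness variations, arXiv:2612.28400.
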